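\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{condition}{Condition}
\renewcommand{\thecondition}{\Alph{condition}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\nabla\!\cdot}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Cell-centered finite volume discretization for Biot equations\\ with arbitrary material contrasts}
\author{Claude}
\date{Autonomous unpublished manuscript}

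\begin{document}
\maketitle

\begin{abstract}
We construct a cell-centered finite volume discretization of the Biot equations whose accuracy does not depend on the material. The coefficients are only bounded and measurable, and the cells may be nonconvex with curved faces. Fluxes are obtained from local problems reaching $\ell$ cell diameters, and mass, momentum and angular momentum balance exactly on every cell.

We prove that the method is uniquely solvable for $\ell\ge\ell_0$, and that its relative error in energy is at most $Ce^{-c\ell}$. The constants depend on the shape of the cells. They do not depend on the time-step, the compressibility of fluid or solid, or the size and arrangement of jumps in any coefficient. One rigid motion and two pressures per cell suffice when shear modulus and permeability vary by a bounded factor inside each cell; otherwise local eigenfunctions are added. As consequences we obtain uniform convergence rates with stencils of logarithmic radius, and two uniform results for stencils of fixed radius.
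\end{abstract}

\section{Introduction}\label{sec1}

Between a reservoir and its seal, the permeability may fall by ten orders of magnitude. Stiff and compliant strata alternate, and in a geological model such jumps occur from one grid cell to the next. A discretization of poroelasticity must therefore be accurate where neither the data nor the solution is smooth.

We consider one backward Euler step, of length $\tau>0$, for the Biot equations in a bounded connected Lipschitz domain $\Omega\subset\R^d$, $d\in\{2,3\}$:
\begin{equation}\label{biot}
\begin{aligned}
-\dv\sigma&=f, &\qquad \sigma&=\C\eps(u)+(\lambda\dv u-\alpha p)I,\\
\rho p+\alpha\dv u+\tau\dv q&=g, & q&=-\kappa\nabla p .
\end{aligned}
\end{equation}
The displacement $u$ and the fluid pressure $p$ vanish on boundary parts $\Gamma_u$ and $\Gamma_p$ of positive measure. Elsewhere on the boundary $\sigma n=0$ and $q\cdot n=0$, respectively. The symmetric tensor $\C$ is the shear part of the stiffness (for isotropic rock, twice the shear modulus), and $\kappa$ is the symmetric permeability tensor. All coefficients belong to $L^\infty(\Omega)$. We assume that $\C$, $\lambda$ and $\kappa$ are uniformly positive, that $\alpha,\rho\ge0$, and that $f,g$ are in $L^2$. These bounds only serve to make the problem well-posed. Our aim is that they appear in no estimate.

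\begin{definition}\label{def:robust}
A family of discretizations, indexed by a stencil radius $\ell$ measured in cell diameters, is \emph{uniformly robust} if its relative error in energy tends to zero as $\ell\to\infty$, uniformly with respect to $h$, $\tau$, the loads, and the coefficient fields $\C,\lambda,\alpha,\rho,\kappa$.
\end{definition}

Nordbotten \cite{nor16} posed the problem of finding a conservative, co-located and robust scheme for \eqref{biot} with no smoothness assumption on the data. He proved convergence of a multi-point method as $h\to0$, with stability uniform as $\rho,\tau\to0$. His analysis requires planar faces, three local coercivity conditions and a bound on the asymmetry of the coupling. It gives no rate, leaves out locking, and has constants that depend on the material. Later cell-centered methods include multipoint mixed finite elements on simplices and smooth quadrilateral grids \cite{aky20}, and the two-point stress approximation on face-orthogonal grids \cite{tpsa}; see also the survey \cite{mpxa}. Their error analysis concerns a fixed medium under grid refinement.

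Estimates that are uniform over rough media come from numerical homogenization \cite{mp14,owh17}, which has been extended to poroelasticity \cite{alt20,fu19} and used to define nonlocal finite volume schemes \cite{nlmc}. There the obstacle is the contrast. The closest predecessor of our construction is the constraint energy minimizing method \cite{cem}, whose patch radius grows with the logarithm of the contrast. For scalar diffusion, contrast-independent localization is known under structural assumptions on the coefficient \cite{ps16,hm17}, or after adding unknowns from eigenproblems on faces or patches \cite{ms21,bl11,msd22}. In reservoir simulation, multiscale finite volume methods and their iterative versions \cite{jlt03,hbhj08,sbh19} are widely used, but we know of no convergence proof for them that is uniform in the contrast. To our knowledge, no discretization of \eqref{biot} has been shown to satisfy Definition~\ref{def:robust}.

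We give such a discretization, with the following properties.
A) All unknowns are cell-centered. If $\C$ and $\kappa$ are comparable to scalar constants inside each cell, the unknowns are a displacement, a rotation, a total pressure and a fluid pressure, as in \cite{tpsa}. The constants on different cells may be unrelated.
B) Stress and flux are $H(\mathrm{div})$-conforming, and are local functions of the unknowns and loads. The stress is symmetric, and all balance laws hold exactly on each cell.
C) The relative error is at most $Ce^{-c\ell}$, with no regularity assumption on the solution (Theorem~\ref{main}).
D) With cell-wise polynomial loads and $\ell=O(|\log h|)$, the error is of first order uniformly in all parameters. The rates observed numerically for a smooth problem in \cite[Statement~6.1]{nor16} thus have a proved counterpart for arbitrary rough media.
E) With $\ell$ fixed, defect correction halves the error in each step. With affine cell variables, a single step is accurate to the cell-wise interpolation error. Both statements are uniform in all contrasts.

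These properties have a price. As in the multiscale literature, the local problems are differential equations, which we assume to be solved exactly or to the tolerance of Remark~\ref{rem:inexact}. The stencil is wider than in \cite{nor16}, and it must grow for C) and D). Some growth is to be expected, in view of the lower bound of Ye \cite{ye26} for locally constructed multiscale spaces.

Several ingredients are borrowed. The penalized cell moments and the local eigenfunctions come from \cite{cem}, and the total pressure from \cite{lmw17,orb16}. Decay by iterating a Caccioppoli inequality is the method of \cite{mp14}, and gluing by a partition of unity is as in \cite{bl11}. Defining local problems by constrained minimization follows the multi-point methods \cite{nor16,mpxa}. The contrast is removed by two new steps. First, no condition is imposed on the artificial boundary of a patch, and the local solution is selected by least energy. The localization error is then bounded by the energy, and not by the size of the cell values. Second, the cell-centered system is analyzed in a norm in which its exact version is coercive with constant one. No global Korn, Poincar\'e or inf-sup constant enters the estimate.

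Section~\ref{sec2} introduces the mesh, the variables and the norms. Section~\ref{sec3} defines the method and identifies its finite volume structure. Section~\ref{sec4} analyzes the local problems and the exact cell-centered system. The main theorem and its consequences are in Section~\ref{sec5}, and Section~\ref{sec6} concludes.

\section{Discrete functional framework}\label{sec2}

\subsection{Variational form}

We add the total pressure $\pi=\alpha p-\lambda\dv u$ as an unknown. Fields are written $x=(u,\pi,p)$ and $y=(v,\omega,r)$, and belong to
\[
\Xc=H^1_{\Gamma_u}(\Omega)^d\times L^2(\Omega)\times H^1_{\Gamma_p}(\Omega).
\]
The stress, flux, volumetric strain and fluid content of a field are
\[
\sigma(x)=\C\eps(u)-\pi I,\quad q(x)=-\kappa\nabla p,\quad
\theta(x)=\frac{\alpha p-\pi}{\lambda},\quad \zeta(x)=\rho p+\alpha\theta(x).
\]
Let $F=(f,0,g)$, let $(\cdot,\cdot)$ be the $L^2$ inner product, and set
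\[
b(x,y)=\int_\Omega\sigma(x):\eps(v)+\bigl(\dv u-\theta(x)\bigr)\omega+\zeta(x)r-\tau q(x)\cdot\nabla r .
\]
The energy is
\begin{equation}\label{energy}
E(x)=b(x,x)=\int_\Omega\C\eps(u):\eps(u)+\lambda\theta(x)^2+\rho p^2+\tau\kappa\nabla p\cdot\nabla p .
\end{equation}
For fixed coefficients $E^{1/2}$ is an equivalent norm on $\Xc$. Hence there is a unique $x^*\in\Xc$ with $b(x^*,y)=(F,y)$ for all $y\in\Xc$. This is the weak solution of \eqref{biot}.

\subsection{Finite volume mesh}

The mesh $\Tc$ is a finite partition of $\Omega$ into Lipschitz domains $K$ of diameter at most $h$. A subscript $K$ restricts an integral to $K$, and a bar denotes the cell mean. Derivatives of fields that are only cell-wise in $H^1$ are taken cell by cell. The only geometric requirement is the following, with a constant $\Theta\ge1$.

\begin{condition}\label{conA}
For each $K\in\Tc$ and each $\phi\in L^2(K)$ with zero mean, there is $v\in H^1_0(K)^d$ with $\dv v=\phi$ and $\norm{\nabla v}_K\le\Theta\norm{\phi}_K$.
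\end{condition}

This holds on John domains, with $\Theta$ depending only on $d$ and the John constant \cite{adm06}. It therefore covers all shape-regular polyhedra and distorted hexahedra. Nothing is assumed about the number, size or flatness of the faces.

From now on, $C$ and $c$ denote positive constants that depend only on $d$ and $\Theta$. Condition~\ref{conA} implies the Poincar\'e and Korn inequalities
\begin{equation}\label{korn}
\norm{p-\bar p}_K\le Ch\norm{\nabla p}_K,\qquad
\inf_{w\text{ rigid}}\norm{u-w}_K\le Ch\norm{\eps(u)}_K .
\end{equation}
For the first, take $\phi=p-\bar p$, integrate by parts, and use $\norm v_K\le h\norm{\nabla v}_K$. For the second, the entries of the skew part $w_{ij}$ of $\nabla u$ satisfy $\partial_kw_{ij}=\partial_j\eps_{ik}-\partial_i\eps_{jk}$. Taking $\phi=w_{ij}-\bar w_{ij}$ gives $\norm{w_{ij}-\bar w_{ij}}_K\le C\norm{\eps(u)}_K$, and the first inequality finishes the argument.

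\subsection{Discrete variables and norms}

Let $\mu_K$ be the essential supremum on $K$ of the largest eigenvalue of $\C$. Let $k\in L^\infty(\Omega)$ be a pointwise upper bound for the largest eigenvalue of $\kappa$. Put $\lambda_K=\operatorname{ess\,sup}_K\lambda$ and $\rho_K=\operatorname{ess\,inf}_K\rho$. Let $\alpha_K$ be the value of $\alpha$ if $\alpha$ is constant on $K$, and zero otherwise. On $K$ define
\[
s_K=\rho_K+\frac{\alpha_K^2}{\mu_K+\lambda_K},\qquad
Mx=\Bigl(\frac{\mu_K}{h^2}\,u,\ \frac1{\mu_K}\,\pi,\ \Bigl(\frac{\tau k}{h^2}+s_K\Bigr)p\Bigr).
\]
We write $(x,y)_M=(Mx,y)$ and $\norm G_{M^{-1}}^2=(M^{-1}G,G)$, and use $\norm\cdot_M$ for single components as well. Finally,
\[
\tn x^2=E(x)+\norm x_M^2 .
\]

The cell variables belong to
\[
\Yc=\prod_{K\in\Tc}U_K\times\R\times S_K .
\]
Here $U_K\subset H^1(K)^d$ contains the rigid motions, $S_K\subset H^1(K)$ contains the constants, and both are finite-dimensional. Let $P$ be the $M$-orthogonal projection onto $\Yc$. It acts on each cell and each component separately, and $P\pi=\bar\pi$.

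\begin{condition}\label{conB}
For each $K\in\Tc$, $u\in H^1(K)^d$ and $p\in H^1(K)$,
\[
\norm{u-Pu}_{M,K}^2\le\Theta\int_K\C\eps(u):\eps(u),\qquad
\norm{p-Pp}_{M,K}^2\le\Theta\Bigl(\tau\int_K\kappa\nabla p\cdot\nabla p+s_K\norm{p-\bar p}_K^2\Bigr).
\]
\end{condition}

This condition is a rule for choosing the variables. It does not restrict the material.

\begin{itemize}
\item \emph{Minimal variables.} Suppose that $k=k_K$ is constant on each $K$, and that $\C\ge\mu_K/\Theta'$ and $\kappa\ge k_K/\Theta'$ there. By \eqref{korn}, Condition~\ref{conB} holds with $U_K$ the rigid motions and $S_K$ the constants, after enlarging $\Theta$ by a factor depending only on $\Theta$, $\Theta'$ and $d$. There are then five unknowns per cell in 2D and eight in 3D. Nothing is required of $\lambda$, $\alpha$, $\rho$, or of the ratios $\mu_K/\mu_L$ and $k_K/k_L$ between cells.
\item \emph{Spectral variables.} For arbitrary coefficients, consider the quadratic forms on the right-hand sides in Condition~\ref{conB}, without the factor $\Theta$. Relative to $\norm\cdot_{M,K}^2$ they have discrete spectrum, since $H^1(K)$ embeds compactly in $L^2(K)$. Let $U_K$ and $S_K$ be spanned by the eigenfunctions with eigenvalue below one. Then Condition~\ref{conB} holds for every $\Theta\ge1$. The number of unknowns now depends on the structure inside the cell.
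\end{itemize}

Conditions~\ref{conA} and \ref{conB} are assumed throughout. They are used through the next lemma.

\begin{lemma}\label{lem:cell}
Let $x\in H^1(K)^d\times L^2(K)\times H^1(K)$ and $G\in L^2$. Suppose that, for one choice of the sign,
\[
\int_K\C\eps(u):\eps(v)\pm\pi\dv v=\bigl(G,(v,0,0)\bigr)\quad\text{for all }v\in H^1_0(K)^d .
\]
Then $\norm{x-Px}_{M,K}^2\le C\bigl(E_K(x)+\norm G_{M^{-1},K}^2\bigr)$.
\end{lemma}

\begin{proof}
The displacement is covered by Condition~\ref{conB}. Take $v$ from Condition~\ref{conA} with $\phi=\pi-\bar\pi$. Since $\norm v_{M,K}^2\le\mu_K\norm{\nabla v}_K^2$,
\[
\norm{\pi-\bar\pi}_K^2\le\mu_K^{1/2}\bigl(E_K(x)^{1/2}+\norm G_{M^{-1},K}\bigr)\,\Theta\norm{\pi-\bar\pi}_K ,
\]
which covers the total pressure. For the fluid pressure it remains to bound $s_K\norm{p-\bar p}_K^2$. We have $\rho_K\norm{p-\bar p}_K^2\le E_K(x)$. Moreover,
\[
\alpha_K\norm{p-\bar p}_K\le\norm{\pi-\bar\pi}_K+\norm{\alpha p-\pi}_K,\qquad
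\norm{\alpha p-\pi}_K^2\le\lambda_KE_K(x).
\]
Hence $s_K\norm{p-\bar p}_K^2\le3E_K(x)+2\mu_K^{-1}\norm{\pi-\bar\pi}_K^2$.
\end{proof}

\subsection{Conservative states}

A finite volume solution carries its own stress and flux. We call $T=(x,S,Q)$ a \emph{state} if $x\in\Xc$, $S$ is a symmetric tensor field in $H(\mathrm{div})$, $Q\in H(\mathrm{div})$, and $S$ and $Q$ satisfy the natural boundary conditions weakly. Its balance is
\[
\Lc T=\bigl(-\dv S,\ \dv u-\theta(x),\ \zeta(x)+\tau\dv Q\bigr)\in L^2 .
\]
For $y\in\Xc$, Green's formula reads
\begin{equation}\label{green}
(\Lc T,y)=b(x,y)+\int_\Omega\bigl(S-\sigma(x)\bigr):\eps(v)-\tau\bigl(Q-q(x)\bigr)\cdot\nabla r .
\end{equation}
Conversely, if $x\in\Xc$, $S=S^T$ and $Q$ are in $L^2$, and the right-hand side of \eqref{green} is $L^2$-bounded in $y$, then $T$ is a state. We write $T(x)=(x,\sigma(x),q(x))$, so that $\Lc T(x^*)=F$.

The constitutive defect of a state, and the remaining norms, are
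\begin{gather*}
D(T)^2=\int_\Omega\C^{-1}\bigl(S-\sigma(x)\bigr):\bigl(S-\sigma(x)\bigr)+\tau\kappa^{-1}\bigl(Q-q(x)\bigr)\cdot\bigl(Q-q(x)\bigr),\\
|\pi|_*=\sup_{0\ne v\in H^1_{\Gamma_u}(\Omega)^d}\frac{(\pi,\dv v)}{(\C\eps(v),\eps(v))^{1/2}},\\
[T]=E(x)^{1/2}+|\pi|_*+D(T),\qquad
\norm T=\tn x+D(T)+\norm{\Lc T}_{M^{-1}} .
\end{gather*}
We measure errors in $[\,\cdot\,]$. If $(\Lc T,Y)=0$ for all $Y\in\Yc$, then $(\Lc T,(v,0,0))=(\Lc T,(v-Pv,0,0))$. By \eqref{green} and Condition~\ref{conB}, this gives
\begin{equation}\label{pistar}
|\pi|_*\le E(x)^{1/2}+D(T)+C\norm{\Lc T}_{M^{-1}} .
\end{equation}

\begin{remark}
In the setting of \cite{nor16}, the coefficients $\C$, $\lambda$, $\kappa$ lie between fixed bounds. If also $\alpha>0$ is constant, then $[T]$ controls
\[
\norm u_1+\tau^{1/2}\norm p_1+\rho^{1/2}\norm p_0+\inf_{p_0\in\R}\norm{p-p_0}_0
\]
uniformly as $\rho,\tau\to0$. This follows from the inf-sup condition on $\Omega$ and $\alpha p=\pi+\lambda\theta(x)$. Our estimates therefore include control of the pressure in the undrained limit.
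\end{remark}

\section{Finite volume discretization for Biot}\label{sec3}

\subsection{Method formulation}

Let $\eta_z$, $z\in h\mathbb Z^d$, be the multilinear hat functions of the Cartesian lattice of spacing $h$. They sum to one, satisfy $|\nabla\eta_z|\le2/h$, and are supported in the open balls $B(z,2h)$. The lattice is only a device for gluing, and is unrelated to the cells. Sums over $z$ extend over the points with $\eta_z\not\equiv0$ in $\Omega$.

Fix an integer $\ell\ge8$. Let $B_z=B(z,\ell h)$, and let $\Tc_z(t)$ be the set of cells that meet $B(z,th)$. The local space $\Xc_z$ consists of the fields $x$ on the cells of $\Tc_z(\ell)$ that are cell-wise in $(H^1)^d\times L^2\times H^1$, and satisfy $\varphi x\in\Xc$ for every Lipschitz function $\varphi$ with compact support in $B_z$. The test space $\Xc_z^0$ consists of the $y\in\Xc$ that vanish outside a compact subset of $B_z$.

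We also fix a \emph{reference field} $x^\circ$, cell-wise in $(H^1)^d\times L^2\times H^1$. The basic method has $x^\circ=0$. Other choices are used in Section~\ref{sec5.4}.

\begin{definition}\label{def:local}
Given $Z\in\Yc$, the \emph{local solution} $x_z\in\Xc_z$ is the minimizer of
\begin{equation}\label{J}
J_z(x)=\sum_{K\in\Tc_z(\ell)}E_K(x-x^\circ)+\norm{Px-Z}_{M,K}^2
\end{equation}
among all $x\in\Xc_z$ that satisfy
\begin{equation}\label{local}
b(x,y)+(Px-Z,y)_M=(F,y)\quad\text{for all }y\in\Xc_z^0 .
\end{equation}
\end{definition}

The physical boundary conditions are contained in \eqref{local}, but no condition is imposed on $\partial B_z$. The minimizer exists and is unique. Indeed, for fixed coefficients the quadratic part of $J_z$ defines a Hilbert norm on $\Xc_z$, by the Korn and Poincar\'e inequalities on each cell. The constraint defines a closed affine set, which contains the restriction of the global solution of \eqref{ideal} below. The minimizer depends linearly on the restrictions of $(Z,F,x^\circ)$ to $\Tc_z(\ell)$.

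We glue the local fields, stresses and fluxes separately:
\begin{equation}\label{glue}
T_h=(x_h,\sigma_h,q_h)=\sum_z\eta_z\bigl(x_z,\sigma(x_z),q(x_z)\bigr).
\end{equation}
To see that $T_h$ is a state, define for a Lipschitz function $\varphi$
\[
N_\varphi x=\bigl(-\sigma(x)\nabla\varphi,\ u\cdot\nabla\varphi,\ \tau q(x)\cdot\nabla\varphi\bigr).
\]
By the product rule, the right-hand side of \eqref{green} for the triple $\eta_zT(x_z)$ equals $b(x_z,\eta_zy)+(N_{\eta_z}x_z,y)$. Since $\eta_zy\in\Xc_z^0$, equation \eqref{local} shows that this triple is a state, with
\begin{equation}\label{product}
\Lc\bigl(\eta_zT(x_z)\bigr)=\eta_z\bigl(F+M(Z-Px_z)\bigr)+N_{\eta_z}x_z .
\end{equation}

\begin{definition}\label{def:scheme}
The \emph{finite volume discretization of radius $\ell$} is: Find $Z\in\Yc$ such that
\begin{equation}\label{scheme}
(\Lc T_h-F,Y)=0\quad\text{for all }Y\in\Yc .
\end{equation}
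\end{definition}

This is a square linear system for $Z$. The equations of a cell involve only cells within distance $(\ell+2)h$. The matrix does not depend on $F$ or $x^\circ$.

\subsection{Finite volume structure}

Write $x_h=(u_h,\pi_h,p_h)$. Testing \eqref{scheme} with rigid motions $w$ and with constants on one cell gives, since $\sigma_h$ is symmetric,
\begin{align*}
\int_{\partial K}\sigma_hn\cdot w+\int_Kf\cdot w&=0,\\
\int_{\partial K}u_h\cdot n&=\int_K\theta(x_h),\\
\int_K\zeta(x_h)+\tau\int_{\partial K}q_h\cdot n&=\int_Kg .
\end{align*}
These are the balances of linear and angular momentum, of solid volume, and of fluid mass. The boundary integrals are normal traces of $H(\mathrm{div})$ fields. Whenever the traces are integrable, they are sums of face tractions and face fluxes, which are equal and opposite for neighboring cells. Equation \eqref{glue} is a local expression for them.

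\section{Local problems and cell-centered discretization}\label{sec4}

\subsection{Decay in the local problems}

Let $0\le\varphi\le1$ and $|\nabla\varphi|\le2/h$. We have $|\C\eps|^2\le\mu_K\,\C\eps:\eps$ and $|\kappa\xi|^2\le k\,\kappa\xi\cdot\xi$ pointwise on $K$. The weights in $M$ were chosen so that this yields
\begin{equation}\label{comm}
\norm{N_\varphi x}_{M^{-1},K}+\tn{\varphi x}_K\le C\tn x_K .
\end{equation}
The coefficients $\lambda$, $\alpha$ and $\rho$ cause no difficulty here, because $\theta$ and $\zeta$ commute with multiplication by $\varphi$.

\begin{lemma}\label{lem:decay}
Let $\delta\in\Xc_z$ satisfy $b(\delta,y)+(P\delta,y)_M=0$ for all $y\in\Xc_z^0$. Then
\[
\sum_{K\in\Tc_z(2)}\tn\delta_K^2\le Ce^{-c\ell}\sum_{K\in\Tc_z(\ell)}\bigl(E_K(\delta)+\norm{P\delta}_{M,K}^2\bigr).
\]
\end{lemma}

\begin{proof}
Put $g_K=E_K(\delta)+\norm{P\delta}_{M,K}^2$ and $\gamma(t)=\sum_{K\in\Tc_z(t)}g_K$. The closure of a cell in $\Tc_z(\ell-1)$ lies in $B_z$. For such a cell, Lemma~\ref{lem:cell} with $G=-MP\delta$ gives
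\begin{equation}\label{gK}
\tn\delta_K^2\le Cg_K .
\end{equation}
Let $t+3\le\ell$. Choose $\varphi$ equal to one on $B(z,(t+1)h)$ and zero outside $B(z,(t+2)h)$, with $0\le\varphi\le1$ and $|\nabla\varphi|\le1/h$. Write $\delta=(u,\pi,p)$, and let $\mathfrak e\ge0$ be the integrand of $E(\delta)$ in \eqref{energy}. Testing with $\varphi\delta$ gives
\[
\int_\Omega\varphi\,\mathfrak e+(P\delta,\varphi\delta)_M=\bigl(N_\varphi\delta,(u,0,p)\bigr).
\]
On the cells of $\Tc_z(t)$ we have $\varphi=1$. These cells contribute $\gamma(t)$ to the left and nothing to the right. Cells outside $\Tc_z(t+2)$ contribute nothing. On the remaining cells we drop $\varphi\mathfrak e$, and bound the other two terms by $C\tn\delta_K^2$ using \eqref{comm}. By \eqref{gK},
\[
\gamma(t)\le C_1\bigl(\gamma(t+2)-\gamma(t)\bigr),\quad\text{that is,}\quad
\gamma(t)\le\frac{C_1}{1+C_1}\,\gamma(t+2).
\]
Apply this $\lfloor(\ell-3)/2\rfloor$ times, starting from $t=2$, and use \eqref{gK} on $\Tc_z(2)$.
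\end{proof}

\begin{remark}
The lemma is false in 3D if $U_K$ contains only translations. Take a grid of cubes and $\alpha=0$. Let $\C=2$ and $\lambda=1$ in one straight column of cells, and multiply both by $\epsilon$ outside the column. The Saint-Venant torsion field of the column is divergence-free, equilibrated, and free of lateral traction. It has zero mean and the same energy in every cube. Extended to the patch, it satisfies the homogeneous local equation up to a functional of size $O(\epsilon^{1/2})$, which is removed by a correction of energy $O(\epsilon)$. Hence there is no decay along the column as $\epsilon\to0$. This is why the rotation is a cell variable.
\end{remark}

\subsection{The exact cell-centered system}

For the analysis we need the global counterpart of \eqref{local}. For $Z\in\Yc$, let $x(Z)\in\Xc$ solve
\begin{equation}\label{ideal}
b(x(Z),y)+(Px(Z)-Z,y)_M=(F,y)\quad\text{for all }y\in\Xc .
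\end{equation}
The form is coercive, since $(Px,x)_M=\norm{Px}_M^2$. Note that
\[
x(Px^*)=x^*,\qquad \Lc T(x(Z))=F+M(Z-Px(Z)).
\]
For $W\in\Yc$, define the homogeneous solution $e(W)\in\Xc$ and its adjoint $e^\dagger(W)\in\Xc$ by
\begin{equation}\label{hom}
b(e,y)=(W-Pe,y)_M,\qquad b(y,e^\dagger)=(y,W-Pe^\dagger)_M\qquad\text{for all }y\in\Xc .
\end{equation}
We equip the cell variables with the norm
\[
\norm W_\Yc^2=E(e(W))+\norm{W-Pe(W)}_M^2 .
\]
It is a norm, because it vanishes only if $e(W)=0$ and $W=Pe(W)$. At high contrast it can be arbitrarily much weaker than $\norm W_M$. For example, it charges almost nothing for the rigid motion of a stiff inclusion.

\begin{lemma}\label{lem:norm}
Let $W\in\Yc$, $e=e(W)$ and $e^\dagger=e^\dagger(W)$. Then
\begin{gather}
(W-Pe,W)_M=\norm W_\Yc^2=E(e^\dagger)+\norm{W-Pe^\dagger}_M^2,\label{coercive}\\
\norm{W-e}_M+\norm{W-e^\dagger}_M\le C\norm W_\Yc .\label{close}
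\end{gather}
\end{lemma}

\begin{proof}
Taking $y=e$ in the first equation of \eqref{hom} gives $E(e)=(W-Pe,Pe)_M$. Adding $\norm{W-Pe}_M^2$ gives the first identity in \eqref{coercive}. In the same way,
\[
(W-Pe^\dagger,W)_M=E(e^\dagger)+\norm{W-Pe^\dagger}_M^2 .
\]
By \eqref{hom}, both $(W,Pe^\dagger)_M$ and $(Pe,W)_M$ equal $b(e,e^\dagger)+(Pe,Pe^\dagger)_M$. This proves the second identity.

For \eqref{close}, test \eqref{hom} with $(v,0,0)$, where $v\in H^1_0(K)^d$. Lemma~\ref{lem:cell} then applies to $e$ with the minus sign and $G=M(W-Pe)$. It applies to $e^\dagger$ with the plus sign and $G=M(W-Pe^\dagger)$. Sum over the cells, and use \eqref{coercive} and the triangle inequality.
\end{proof}

\section{Convergence}\label{sec5}

\subsection{Perturbations of the balance laws}

By \eqref{coercive}, the exact cell-centered system is coercive with constant one. We must show that localization perturbs it only slightly in the same weak norm. The next lemma does this, and it is where conservation is used.

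\begin{lemma}\label{lem:pert}
Every state $T$ satisfies $|(\Lc T,W)|\le C\norm T\,\norm W_\Yc$ for all $W\in\Yc$.
\end{lemma}

\begin{proof}
Let $T=(x,S,Q)$ and $e^\dagger=e^\dagger(W)$. By \eqref{close},
\[
|(\Lc T,W-e^\dagger)|\le C\norm{\Lc T}_{M^{-1}}\norm W_\Yc .
\]
By \eqref{green} and \eqref{hom},
\[
|(\Lc T,e^\dagger)|\le|(x,W-Pe^\dagger)_M|+D(T)E(e^\dagger)^{1/2}.
\]
By \eqref{coercive}, the right-hand side is at most $(\norm x_M+D(T))\norm W_\Yc$.
\end{proof}

\begin{lemma}\label{lem:loc}
For any $Z\in\Yc$, let $T_h$ be given by \eqref{glue}. Then
\[
\norm{T_h-T(x(Z))}^2\le Ce^{-c\ell}\sum_zJ_z(x(Z)).
\]
\end{lemma}

\begin{proof}
Let $x=x(Z)$ and $\delta_z=x_z-x=(u_z,\pi_z,p_z)$. Both $x_z$ and $x$ satisfy \eqref{local}, so $\delta_z$ satisfies the hypothesis of Lemma~\ref{lem:decay}. Since $x_z$ minimizes $J_z$ on an affine set containing $x$, Pythagoras' theorem gives
\[
J_z(x)=J_z(x_z)+\sum_{K\in\Tc_z(\ell)}\bigl(E_K(\delta_z)+\norm{P\delta_z}_{M,K}^2\bigr).
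\]
Therefore
\begin{equation}\label{deltaz}
\sum_{K\in\Tc_z(2)}\tn{\delta_z}_K^2\le Ce^{-c\ell}J_z(x).
\end{equation}
The difference $\Delta=T_h-T(x)$ equals $\sum_z\eta_zT(\delta_z)$. Write $\Delta=(\delta,S,Q)$, so that $\delta=\sum_z\eta_z\delta_z$. The product rule gives
\[
S-\sigma(\delta)=-\sum_z\C\operatorname{sym}(u_z\otimes\nabla\eta_z),\qquad
Q-q(\delta)=\sum_zp_z\kappa\nabla\eta_z .
\]
From \eqref{product}, $\sum_z\eta_z=1$ and $\sum_zN_{\eta_z}x=0$, we obtain
\[
\Lc\Delta=\sum_z\bigl(N_{\eta_z}\delta_z-\eta_zMP\delta_z\bigr).
\]
On each cell, the number of nonzero terms in these sums is bounded in terms of $d$. By \eqref{comm} and the definition of $M$, each term is bounded in the corresponding part of $\norm\Delta$ by $C\tn{\delta_z}_K$. Summing over the cells and using \eqref{deltaz} proves the lemma.
\end{proof}

\subsection{Stability and convergence}

\begin{theo}\label{main}
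Let Conditions~\ref{conA} and \ref{conB} hold. There are constants $\ell_0$, $C$ and $c>0$, depending only on $d$ and $\Theta$, with the following property. For every $\ell\ge\ell_0$, every load $F$ and every reference field $x^\circ$, the discretization \eqref{scheme} has a unique solution $Z$, and
\begin{equation}\label{mainest}
[T_h-T(x^*)]+\norm{Z-Px_h}_M+\norm{\Lc T_h-F}_{M^{-1}}\le Ce^{-c\ell}\,E(x^*-x^\circ)^{1/2}.
\end{equation}
In particular, the method with $x^\circ=0$ is uniformly robust in the sense of Definition~\ref{def:robust}.
\end{theo}

\begin{proof}
Let $Z$ be any solution, and put $W=Z-Px^*$, $e=e(W)$ and $A=E(x^*-x^\circ)^{1/2}$. Then $x(Z)=x^*+e$ and $Z-Px(Z)=W-Pe$. Each cell belongs to at most $C\ell^d$ of the sets $\Tc_z(\ell)$, so
\begin{equation}\label{sumJ}
\sum_zJ_z(x(Z))\le C\ell^d\bigl(E(x^*+e-x^\circ)+\norm{W-Pe}_M^2\bigr)\le C\ell^d\bigl(A^2+\norm W_\Yc^2\bigr).
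\end{equation}
Let $\Delta=T_h-T(x(Z))$. By Lemma~\ref{lem:loc}, after decreasing $c$,
\begin{equation}\label{Delta}
\norm\Delta\le Ce^{-c\ell}\bigl(A+\norm W_\Yc\bigr).
\end{equation}
The residual of the scheme is
\begin{equation}\label{residual}
\Lc T_h-F=M(W-Pe)+\Lc\Delta .
\end{equation}
Take $Y=W$ in \eqref{scheme}. By \eqref{coercive} and Lemma~\ref{lem:pert},
\[
\norm W_\Yc^2=-(\Lc\Delta,W)\le C\norm\Delta\,\norm W_\Yc .
\]
Choose $\ell_0$ so large that the term $\norm W_\Yc$ in \eqref{Delta} can be absorbed. Then
\begin{equation}\label{final}
\norm W_\Yc+\norm\Delta\le Ce^{-c\ell}A .
\end{equation}
If $F=0$ and $x^\circ=0$, then $x^*=0$ and $A=0$, so $Z=0$. The square system \eqref{scheme} is thus uniquely solvable.

It remains to bound the left-hand side of \eqref{mainest} by that of \eqref{final}. For the residual this follows from \eqref{residual}. For the cell variables it follows from
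\[
Z-Px_h=(W-Pe)-P\bigl(x_h-x(Z)\bigr).
\]
Finally, $T_h-T(x^*)=T(e)+\Delta$ with $D(T(e))=0$. This bounds the energy and the constitutive defect of the error. The balance of the error is $\Lc T_h-F$, which annihilates $\Yc$. Hence \eqref{pistar} bounds $|\pi_h-\pi^*|_*$.
\end{proof}

\begin{remark}\label{rem:inexact}
The local problems need not be solved exactly. Suppose that $T_h$ is replaced by a state $\widetilde T_h$, linear in $(Z,F,x^\circ)$, such that always
\[
\norm{\widetilde T_h-T_h}^2\le t^2\sum_zJ_z(x_z).
\]
Since $J_z(x_z)\le J_z(x(Z))$, the proof gives \eqref{mainest} with $e^{-c\ell}+t\ell^{d/2}$ in place of $e^{-c\ell}$, provided this quantity is below a threshold depending only on $d$ and $\Theta$. The cell balances remain exact. We do not estimate the cost of reaching this tolerance.
\end{remark}

\subsection{Uniform convergence rates}

In Theorem~\ref{main} the full load enters the local problems. In a classical finite volume method only the cell moments of the load are used. The stresses and fluxes are then linear combinations of cell variables and cell loads, with coefficients that are computed once.

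\begin{corollary}\label{cor:rates}
Use the minimal variables, take $x^\circ=0$, and replace $F$ in the method by its $L^2$ projection $F_h=(f_h,0,g_h)$ onto $\Yc$. Let $h\le1/2$ and $\ell\ge\ell_0+C|\log h|$. Then the solution $x^*$ for the original load satisfies
\begin{equation}\label{rates}
[T_h-T(x^*)]^2\le Ch^4E(x^*)+C\sum_{K\in\Tc}\Bigl(\frac{h^2\norm{f-f_h}_K^2}{\mu_K}+\frac{\norm{g-g_h}_K^2}{s_K+\tau k_Kh^{-2}}\Bigr).
\end{equation}
\end{corollary}

\begin{proof}
Let $\hat x$ be the exact solution for the load $F_h$, and put $\xi=x^*-\hat x$ and $G=F-F_h$. The load $G$ annihilates $\Yc$. By Lemma~\ref{lem:cell},
\[
E(\xi)=(G,\xi-P\xi)\le C\norm G_{M^{-1}}\bigl(E(\xi)^{1/2}+\norm G_{M^{-1}}\bigr).
\]
With \eqref{pistar}, this gives $[T(\xi)]\le C\norm G_{M^{-1}}$. The sum in \eqref{rates} is $\norm G_{M^{-1}}^2$. Now apply Theorem~\ref{main} to $\hat x$, with $e^{-c\ell}\le h^2$, and use $E(\hat x)\le2E(x^*)+2E(\xi)$.
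\end{proof}

If $f$ and $g$ are cell-wise in $H^1$, then by \eqref{korn} the sum in \eqref{rates} is at most
\[
C\sum_K\Bigl(\frac{h^4}{\mu_K}\norm{\nabla f}_K^2+\min\Bigl\{\frac{h^2}{s_K},\frac{h^4}{\tau k_K}\Bigr\}\norm{\nabla g}_K^2\Bigr).
\]
The error is thus of second order for a fixed time-step. It is of first order uniformly as $\tau\to0$, including $\rho=0$, whenever the local storage $s_K$ is positive. The medium enters only through the size of the load relative to the local stiffness and storage. Boundary layers, corner singularities and the ratios between neighboring cells play no role.

\subsection{Stencils of fixed radius}\label{sec5.4}

There are two ways to keep the stencil bounded. The first is defect correction, in the spirit of \cite{hbhj08}.

\begin{corollary}\label{cor:iter}
There is a radius $\ell_1$, depending only on $d$ and $\Theta$, with the following property. Let $x_h^{(0)}=0$, and let $T_h^{(j)}$ solve \eqref{scheme} with $\ell=\ell_1$ and $x^\circ=x_h^{(j-1)}$. Then all steps use the same matrix, every iterate satisfies the cell balances exactly, and
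\[
[T_h^{(j)}-T(x^*)]\le2^{-j}E(x^*)^{1/2}\quad\text{for }j\ge1 .
\]
\end{corollary}

\begin{proof}
Choose $\ell_1\ge\ell_0$ with $Ce^{-c\ell_1}\le1/2$ in \eqref{mainest}, and use induction.
\end{proof}

The second is to use affine cell variables and let them serve as their own reference field.

\begin{corollary}\label{cor:affine}
Suppose that each cell contains a ball of radius $h/\Theta$. Suppose that the coefficients and $k$ are constant on each cell, with $\C\ge\mu_K/\Theta$, $\lambda\ge\mu_K/\Theta$ and $\kappa\ge k/\Theta$. Let $U_K$ and $S_K$ be the affine functions, and take $x^\circ=Z$ in \eqref{J}. Then, for $\ell$ above a threshold depending only on $d$ and $\Theta$, the discretization is uniquely solvable and
\[
[T_h-T(x^*)]\le Ce^{-c\ell}\,E(x^*-Px^*)^{1/2}.
\]
\end{corollary}

\begin{proof}
The system is still linear and square. The reference field enters the proof of Theorem~\ref{main} only in \eqref{sumJ}. There we now have $x^*+e-x^\circ=(x^*-Px^*)+(e-W)$. It suffices to show $E(e-W)\le C\norm W_\Yc^2$.

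Split $E=E'+E''$, where $E'$ contains the two terms of \eqref{energy} with derivatives. The assumptions give $E''(x)\le C\norm x_M^2$ for every field. Hence $E''(e-W)\le C\norm W_\Yc^2$, by \eqref{close}.

Write $e=(u,\pi,p)$ and $W=(W_u,W_\pi,W_p)$. On a cell $K$, let $w$ be the rigid motion closest to $u$ in $L^2(K)$. The inverse inequality for affine functions and \eqref{korn} give
\begin{align*}
E_K'(W)&\le Ch^{-2}\bigl(\mu_K\norm{W_u-w}_K^2+\tau k\norm{W_p-\bar p}_K^2\bigr)\\
&\le C\bigl(\norm{W-e}_{M,K}^2+E_K'(e)\bigr).
\end{align*}
Summing over the cells and using \eqref{close} gives $E'(e-W)\le C\norm W_\Yc^2$.
\end{proof}

For fixed $\ell$, this is a one-step scheme with bounded stencil. Its error is bounded by the cell-wise interpolation error, which is of first order for cell-wise smooth solutions. The constant does not depend on any jump between cells, nor on the upper bound for $\lambda$.

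\subsection{Fully time-discrete scheme}

Let $\zeta^0\in L^2(\Omega)$ be the initial fluid content. The backward Euler solution $x^n\in\Xc$ has the load $(f^n,0,g^n+\zeta^{n-1})$, where $\zeta^n=\zeta(x^n)$ for $n\ge1$. Let $T_h^n$ solve \eqref{scheme} with $x^\circ=0$ and the load $(f^n,0,g^n+\zeta_h^{n-1})$, where $\zeta_h^0=\zeta^0$ and $\zeta_h^n=\zeta(x_h^n)$. Fluid mass is then conserved on every cell over all steps.

\begin{corollary}\label{cor:time}
If $\ell\ge\ell_0+C\log N$, then
\[
\max_{n\le N}E(x_h^n-x^n)^{1/2}\le CNe^{-c\ell}\max_{n\le N}E(x^n)^{1/2}.
\]
\end{corollary}

\begin{proof}
Let $\hat x^n$ be the exact solution for the load used by the scheme in step $n$, and let $R^n$ be the residual of the scheme. Put $\xi^n=\hat x^n-x^n$ and $w^n=x_h^n-x^n$. Then $\xi^1=0$, and for $n\ge2$ the field $\xi^n$ has the load $(0,0,\zeta(w^{n-1}))$.

Write $\xi^n=(\hat u,\hat\pi,\hat p)$ and $w^{n-1}=(u,\pi,p)$. Since $\alpha\hat p=\lambda\theta(\xi^n)+\hat\pi$,
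\[
E(\xi^n)=(\zeta(w^{n-1}),\hat p)=(\rho p,\hat p)+\bigl(\lambda\theta(w^{n-1}),\theta(\xi^n)\bigr)+\bigl(\theta(w^{n-1}),\hat\pi\bigr).
\]
We have $\theta(w^{n-1})=\dv u-R_\pi$, where $R_\pi$ is the middle component of $R^{n-1}$ and has zero cell means. The momentum equation for $\xi^n$ gives $(\dv u,\hat\pi)=(\C\eps(\hat u),\eps(u))$. Lemma~\ref{lem:cell} with $G=0$ gives
\[
|(R_\pi,\hat\pi)|=|(R_\pi,\hat\pi-P\hat\pi)|\le C_2\norm{R^{n-1}}_{M^{-1}}E(\xi^n)^{1/2}.
\]
By the Cauchy--Schwarz inequality, $E(\xi^n)^{1/2}\le a_{n-1}$, where
\[
a_n=E(w^n)^{1/2}+C_2\norm{R^n}_{M^{-1}},\qquad a_0=0 .
\]
Theorem~\ref{main}, applied to $\hat x^n=x^n+\xi^n$, now gives
\[
a_n\le(1+\vartheta)a_{n-1}+\vartheta E(x^n)^{1/2},\qquad\vartheta=Ce^{-c\ell}.
\]
For $N\vartheta\le1$ we conclude that $a_n\le2n\vartheta\max_{j\le n}E(x^j)^{1/2}$.
\end{proof}

\section{Conclusion}\label{sec6}

We have given a cell-centered finite volume method for the Biot equations with the following properties.
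\begin{itemize}
\item It applies to all bounded measurable coefficients, and to cells with curved faces. No local coercivity or symmetry condition has to be verified.
\item It conserves mass, momentum and angular momentum on each cell, with local expressions for stress and flux.
\item Its error decays exponentially in the stencil radius, at a rate that is independent of the time-step, of both incompressible limits, and of all material contrasts.
\end{itemize}
Setting $\alpha=0$ gives the same results for Darcy flow and for nearly incompressible elasticity.

Three matters are left open. We have not estimated the work needed to solve the local problems. The radius $\ell_0$ given by the proof is not optimized, and no computations are reported. Finally, our one-step result for a fixed stencil uses affine cell variables, and we do not know whether it holds with the minimal ones at arbitrary contrast.

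\end{document}
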